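# Pure dimensionality of tropical subvarieties of abelian varieties, and the exact shape of canonical measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an irreducible subvariety of an abelian variety over an algebraically closed non-archimedean field of any characteristic. We prove that the tropical variety of $X$ is pure-dimensional, answering a question of Gubler, and we give a formula for its dimension. We also determine exactly which dimensions occur in the canonical measures of $X$. They form an interval with explicit endpoints, and the tropical supports of the parts of different dimensions are nested.

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with valuation ring $K^\circ$, residue field $\tilde K$ and value group $\Gamma\subset\mathbb R$. An abelian variety $A$ over $K$ has a Raynaud uniformization
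$$p:E^{\rm an}\to A^{\rm an}=E^{\rm an}/M,\qquad 1\to T\to E\xrightarrow{q}B\to0 .$$
Here $T$ is a torus of dimension $n=n(A)$, and $B$ is an abelian variety of dimension $b=b(A)$ with good reduction $\tilde B$. The map $\mathrm{val}:E^{\rm an}\to\mathbb R^n$ identifies $M$ with a lattice $\Lambda$ and induces $\overline{\rm val}:A^{\rm an}\to\mathbb R^n/\Lambda$; see [G2, §4].

Let $X\subset A$ be an irreducible closed subvariety of dimension $d$. Put $\operatorname{Trop}X=\overline{\rm val}(X^{\rm an})$. For canonically metrized line bundles $\overline L_1,\dots,\overline L_d$ on $A$, put
$$\nu=\overline{\rm val}_*\big(c_1(\overline L_1|_X)\wedge\dots\wedge c_1(\overline L_d|_X)\big).$$
Polytopes are $\Gamma$-rational, and $\delta_\Delta$ denotes Lebesgue measure on a polytope $\Delta$.

Let $\bar q:E^{\rm an}\to\tilde B$ be $q$ followed by reduction. For $x\in A^{\rm an}$, let $e(x)$ be the dimension of the Zariski closure of $\bar q(y)$, where $y$ is any lift of $x$. Define
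$$e(X)=\max_{x\in X^{\rm an}}e(x),\qquad \Sigma_r=\Sigma_r(X)=\overline{\rm val}\{x\in X^{\rm an}:e(x)\ge d-r\}.$$
The number $e(X)$ is Yamaki's "dimension of the abelian part of $X$", written $b(X)$ in [Y].

### Previously known results

* Gubler [G2, Theorem 1.1] treated varieties defined over a discretely valued subfield. He proved that $\operatorname{Trop}X$ is a finite union of simplices $\Delta_j$ with $d-b\le\dim\Delta_j\le d$, such that $\nu=\sum c_j\delta_{\Delta_j}$, with all $c_j>0$ if the $L_i$ are ample.
* Gubler and Stadlöder [GS] extended this description to arbitrary $K$ and to toric metrics.
* The smallest dimension that occurs is $d-e(X)$, by Gubler's appendix to [Y]. See Lin, Lu and Yap [LLY, Theorem 5.7] for a version without discreteness.
* $\operatorname{Trop}X$ is pure-dimensional if $A$ is totally degenerate [G1], or isogenous to the product of a totally degenerate abelian variety and one with good reduction [G2, Remark 4.16].

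Pure dimensionality in general was claimed in the first version of [G2] and then withdrawn. The erratum in the introduction of [G2] records it as an open question. To my knowledge it has remained open, and no general formula for $\dim\operatorname{Trop}X$ or $e(X)$ was known.

### New results

For an abelian subvariety $A'\subset A$, write $X/A'$ for the image of $X$ in $A/A'$. With minima over all abelian subvarieties, including $0$ and $A$, put
$$t=t(X)=\min_{A'}\big(\dim X/A'+n(A')\big),\qquad a=a(X)=\min_{A'}\big(\dim X/A'+b(A')\big).$$

**Main Theorem.**

**(A)** $\operatorname{Trop}X$ has pure dimension $t$.

**(B)** $e(X)=a$.

**(C)** For every $r$ with $d-a\le r\le t$, the set $\Sigma_r$ is the union of a non-empty finite family $\mathcal P_r$ of $r$-dimensional polytopes, and
$$\Sigma_{d-a}\subset\Sigma_{d-a+1}\subset\dots\subset\Sigma_t=\operatorname{Trop}X .$$
The families can be chosen independently of the $\overline L_i$ so that
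$$\nu=\sum_{r=d-a}^{t}\ \sum_{\Delta\in\mathcal P_r}c_\Delta\,\delta_\Delta,\qquad c_\Delta\in\mathbb R,$$
with all $c_\Delta>0$ if the $L_i$ are ample.

Thus, for ample bundles, the $r$-dimensional part of $\nu$ is non-zero exactly when $d-a\le r\le t$, and its support is then $\Sigma_r$. The top-dimensional part alone has full support. If $\Gamma=\mathbb Q$, triangulating gives rational simplices as in [G2].

**Corollary.** Let $A$ be simple and the $L_i$ ample. Then $\operatorname{Trop}X$ has pure dimension $\min(d,n)$, and the dimensions occurring in $\nu$ are exactly the $r$ with
$$\max(0,d-b)\le r\le\min(d,n).$$
In particular, $\nu$ has atoms if and only if $d\le b$. If $n,b>0$ and $0<d<\dim A$, then $\nu$ always has parts of at least two different dimensions.

Indeed, in this case the only choices for $A'$ are $0$ and $A$.

### Method

An open $s$-dimensional cell of $\operatorname{Trop}X$ defines a class in $H^s_{\text{ét}}(X,\mathbb Z_\ell)$ that deforms along all characters of $\Lambda$. If $s<t$, generic vanishing forces such a class to vanish on a dense Zariski open set (§3). A monodromy argument shows that it cannot (§4).

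The use of commutative algebra on Fourier–Mellin complexes follows [GL, BSS, EK], and Proposition 3.3 uses the idea of the Peskine–Szpiro acyclicity lemma. Debarre and Moonen [DM] used Weissauer's results to compute dimensions of sums of subvarieties in positive characteristic. The formula for $t$ is analogous to the formula of Draisma, Rau and Yuen for the dimension of an amoeba [DRY].

## 2. Preliminaries

### 2.1 Conventions and upper bounds

Fix an odd prime $\ell$ invertible in $\tilde K$, and trivialize Tate twists. For finite locally constant $\ell$-primary coefficients, we identify the étale cohomology of a variety with that of its analytification [Be1, §7]. The cohomology of the underlying topological space maps to it, compatibly with cup products and supports.

The group $A_1=\mathrm{val}^{-1}(0)$ embeds in $A^{\rm an}$. It is the generic fibre of a formal semiabelian scheme, whose special fibre we call $\tilde E$. There is a filtration
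$$T_\ell T\subset T_\ell E=T_\ell A_1\subset T_\ell A$$
with successive quotients $T_\ell B=T_\ell\tilde B$ and $\Lambda\otimes\mathbb Z_\ell$. The covers of $A^{\rm an}$ attached to the last quotient are $E^{\rm an}/\ell^kM$. They are the pull-backs of the topological covers $\mathbb R^n/\ell^k\Lambda\to\mathbb R^n/\Lambda$.

These constructions are functorial. By Poincaré reducibility, the sequences of tori, abelian parts and lattices attached to $0\to A'\to A\to A/A'\to0$ are exact up to isogeny. Tropicalization and reduction do not increase dimension. Hence $\dim\operatorname{Trop}X\le\dim X/A'+n(A')$ and $e(X)\le \dim X/A'+b(A')$ for every $A'$. That is,
$$\dim\operatorname{Trop}X\le t,\qquad e(X)\le a. \tag{1}$$

### 2.2 The known description of canonical measures

We use the following facts from [G2, 5.7, 5.11, 5.15, 6.7, 7.1] and, for general $K$, from [GS, §§5–7].

There is an alteration $f:X'\to X$ with a strictly polystable formal model. Each of the finitely many strata $S$ of its special fibre gives a face $\Delta_S$ of the skeleton, of dimension $d-\dim S$. Let $\mathrm{Val}$ be the retraction to the skeleton.

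1. We have $\mathrm{red}^{-1}(S)=\mathrm{Val}^{-1}(\operatorname{relint}\Delta_S)$. Points of $\operatorname{relint}\Delta_S$ reduce to the generic point of $S$. The faces of $\Delta_S$ are the $\Delta_{S'}$ with $S\subset\overline{S'}$.
2. We have $\overline{\rm val}\circ f=f_{\rm aff}\circ\mathrm{Val}$, where $f_{\rm aff}$ maps each $\Delta_S$ affinely onto a polytope.
3. There are morphisms $\phi_S:\overline S\to\tilde B$ with the following property. If $\mathrm{red}(x')\in\overline S$, then $\phi_S(\mathrm{red}\,x')=\bar q(y)$ for a lift $y$ of $f(x')$ with $\mathrm{val}(y)$ in a fixed bounded set.
4. Put $e_S=\dim\phi_S(\overline S)$. Call $S$ *non-degenerate* if $e_S=\dim S$ and $\dim f_{\rm aff}(\Delta_S)=\dim\Delta_S$. For ample $L$, the measure $c_1(f^*\overline L)^{\wedge d}$ is a combination, with strictly positive coefficients, of the Lebesgue measures on the non-degenerate $\Delta_S$. The images of these faces cover $\operatorname{Trop}X$.

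Let $\Sigma_r^{\rm top}$ be the set of points where $\Sigma_r$ has local dimension $r$.

**Lemma 2.1.** The set $\Sigma_r$ is a finite union of polytopes of dimension at most $r$. There are finite families $\mathcal P_r$ of $r$-dimensional polytopes, independent of the $\overline L_i$ and with union $\Sigma_r^{\rm top}$, such that $\nu=\sum_r\sum_{\Delta\in\mathcal P_r}c_\Delta\delta_\Delta$. All $c_\Delta$ are positive if the $L_i$ are ample. Moreover, $\Sigma_t=\operatorname{Trop}X$.

*Proof.* By facts 1–3, $\Sigma_r$ is the union of the sets $f_{\rm aff}(\operatorname{relint}\Delta_S)$ with $e_S\ge d-r$. Since $e_{S'}\ge e_S$ for $S\subset\overline{S'}$, we get
$$\Sigma_r=\bigcup_{e_S\ge d-r}f_{\rm aff}(\Delta_S). \tag{2}$$
For these $S$,
$$\dim f_{\rm aff}(\Delta_S)\le\dim\Delta_S=d-\dim S\le d-e_S\le r.$$
Equality holds throughout exactly when $S$ is non-degenerate and $\dim\Delta_S=r$. Let $\mathcal P_r$ consist of the images of those faces.

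Fact 4, the projection formula and multilinearity give the expression for $\nu$. If the $L_i$ are ample, choose an ample $L$ and an integer $m>0$ with all $L_i^{m}\otimes L^{-1}$ ample. Canonical metrics on ample bundles are semipositive, so
$$m^dc_1(f^*\overline L_1)\wedge\dots\wedge c_1(f^*\overline L_d)\ge c_1(f^*\overline L)^{\wedge d}.$$
This gives positivity. Finally, the sets $\Sigma_r^{\rm top}$ cover $\operatorname{Trop}X$. They are empty for $r>t$ by (1), and lie in $\Sigma_t$ for $r\le t$. ∎

### 2.3 Complete intersections through a point

**Lemma 2.2.** Let $x\in X(K)$ have ideal sheaf $\mathcal I_x$ in $A$. Let $L$ be the square of a very ample bundle on $A$, and let $0\le k<d$. For $(\theta_1,\dots,\theta_k)$ in a dense Zariski open subset of $H^0(A,L\otimes\mathcal I_x)^k$, the reduced common zero locus $Z\subset X$ is irreducible of dimension $d-k$, contains $x$, and satisfies
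$$t(Z)=\min(d-k,\,t(X)).$$

*Proof.* The linear system embeds $X\setminus\{x\}$. By Bertini's irreducibility theorem [J, §6], its successive general sections are irreducible of the expected dimension. Every component of the corresponding intersection in $X$ has positive dimension, so $x$ is not an additional component.

It remains to consider one step $Z\subset X$, with $d\ge2$. Let $\pi:A\to A/A'$ be a quotient. If $\dim\pi(X)<d$, the ample divisor meets every fibre of $\pi|_X$, so $\pi(Z)=\pi(X)$. If $\dim\pi(X)=d$ and $H$ is ample on $A/A'$, then $(\pi^*H)^{d-1}\cdot L\cdot X>0$, so $\dim\pi(Z)=d-1$. Thus $\dim Z/A'=\min(\dim Z,\dim X/A')$ for all $A'$, which gives the formula. ∎

## 3. Vanishing at the generic point

A *character* of a finitely generated free $\mathbb Z_\ell$-module is a continuous homomorphism to $\overline{\mathbb Q}_\ell^\times$. For an abelian variety $G$ over an algebraically closed field, we identify characters of $T_\ell G$ with the corresponding rank one local systems. A set of such characters is *thin* if it lies in a finite union of sets
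$$\{\chi:\chi|_{T_\ell G'}=\psi\},$$
with $G'\subset G$ a non-zero abelian subvariety and $\psi$ a character of $T_\ell G'$.

We use three known theorems. In each, $\ell$ is invertible in the base field.

**(W)** (Weissauer [W, Vanishing Theorem], with the terminology of [KW].) Let $G$ and a perverse $\overline{\mathbb Q}_\ell$-sheaf $P$ on $G$ be defined over a finite field. Outside a thin set of characters, the geometric cohomology $H^j(G,P\otimes\chi)$ vanishes for all $j\ne0$.

**(EK)** (Esnault–Kerz [EK, Theorem 1.3].) Let $G$ and $\mathcal F\in D^b_c(G,\overline{\mathbb Q}_\ell)$ be defined over a finitely generated field. Then $\{\chi:H^j(G,\mathcal F\otimes\chi)\neq0\}$ is a finite union of sets $\{\chi:\chi|_Q=\psi\}$, with $Q\subset T_\ell G$ a saturated submodule.

**(T)** (Tate, Zarhin, Mori, Faltings; see [Z] and [FW, Ch. VI].) For $G$ over a finitely generated field $F$, the Galois module $V_\ell G=T_\ell G\otimes\mathbb Q_\ell$ is semisimple, with commutant $\operatorname{End}_F(G)\otimes\mathbb Q_\ell$.

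The next proposition is a case of the extension of (W) to sheaves of geometric origin, which is indicated in [W]. We include a proof.

**Proposition 3.1.** Let $U$ be a smooth $K$-variety of pure dimension $d$. Let $f:U\to G$ be a morphism to an abelian variety, with fibres of dimension at most $\delta$. Then
$$J=\{\chi:H^j(U,f^*\chi)\ne0\text{ for some }j<d-\delta\}$$
is thin.

*Proof.* Let $F\subset K$ be a finitely generated field of definition. By (EK) for $Rf_*\overline{\mathbb Q}_\ell$, the set $J$ has finitely many irreducible components, each of the form $J'=\{\chi:\chi|_Q=\psi\}$. The Galois group permutes them. After a finite extension of $F$, each $Q$ is Galois stable and all endomorphisms of $G$ are defined over $F$. We must show that $Q$ contains the Tate module of a non-zero abelian subvariety.

Spread out $f$ over a finitely generated $\mathbb Z[1/\ell]$-subalgebra of $F$, preserving the hypotheses. By Deligne's generic base change theorem, we may assume that the higher direct images of $\mathbb F_\ell$ from the model of $U$ to the base are locally constant and commute with base change. Let $f_0:U_0\to G_0$ be a geometric closed fibre. Specialization identifies $T_\ell G$ with $T_\ell G_0$. The finite reductions of any character of this pro-$\ell$ group are iterated extensions of the trivial module $\mathbb F_\ell$. Hence
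$$H^j(U,f^*\chi)\cong H^j(U_0,f_0^*\chi)\quad\text{for all }\chi.$$

The complex $Rf_{0*}\overline{\mathbb Q}_\ell$ lies in perverse degrees $\ge d-\delta$ [BBD, 4.2.4]. Applying (W) to its perverse cohomology sheaves shows that $J$ is thin with respect to $G_0$. Since $J'$ is irreducible, there is a non-zero abelian subvariety $C\subset G_0$ with $T_\ell C\subset Q$.

Let $I$ be the kernel of the specialization and restriction map
$$\operatorname{End}(G)\otimes\mathbb Q\to\operatorname{Hom}(C,G_0)\otimes\mathbb Q.$$
It is a proper left ideal in a semisimple algebra, so it is generated by an idempotent $\varepsilon\neq1$. Since $\operatorname{Hom}(C,G_0)\otimes\mathbb Q_\ell$ injects into $\operatorname{Hom}(V_\ell C,V_\ell G)$, the annihilator of $V_\ell C$ in $\operatorname{End}(G)\otimes\mathbb Q_\ell$ is $I\otimes\mathbb Q_\ell$.

By (T), $Q\otimes\mathbb Q_\ell$ is the kernel of an element of $\operatorname{End}(G)\otimes\mathbb Q_\ell$. This element kills $V_\ell C$, so it is a left multiple of $\varepsilon$. Therefore $Q\otimes\mathbb Q_\ell\supset\ker\varepsilon=V_\ell G'$, where $G'\ne0$ is the image of a non-zero integral multiple of $1-\varepsilon$. As $Q$ is saturated, $T_\ell G'\subset Q$. ∎

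### Fourier–Mellin complexes

Let $\Pi$ be a finitely generated free $\mathbb Z_\ell$-module. The ring $\mathbb Z_\ell[[\Pi]]\otimes_{\mathbb Z_\ell}\overline{\mathbb Q}_\ell$ is regular, noetherian and Jacobson, and its maximal ideals are the characters of $\Pi$ [GL, A.2.2.3]. Let $R$ be its localization at the trivial character. A prime $\mathfrak p$ of $R$ defines an irreducible closed set $\mathcal V(\mathfrak p)$ of characters containing $1$. Write $k(\mathfrak p)$ for its residue field.

Let $\rho:T_\ell G\to\Pi$ be a $\mathbb Z_\ell$-linear map. It defines a tautological rank one $\mathbb Z_\ell[[\Pi]]$-local system $\mathcal L$ on $G$. For locally closed $U\subset G$, put
$$C_U=R\Gamma(U,\mathcal L)\otimes_{\mathbb Z_\ell[[\Pi]]}R .$$
The complex $R\Gamma(U,\mathcal L)$ is perfect. Its cohomology is the inverse limit of the cohomology of the finite quotients of $\mathcal L$, and its derived fibre at $\chi$ is $R\Gamma(U,\chi\circ\rho)$ [EK, Proposition 4.1]. By semicontinuity,
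$$H^j(U,\chi\circ\rho)=0\text{ for some }\chi\in\mathcal V(\mathfrak p)\ \Longrightarrow\ H^j(C_U\otimes^L k(\mathfrak p))=0. \tag{3}$$

Let $G_{\mathfrak p}$ be the largest abelian subvariety of $G$ such that $\chi\circ\rho$ is trivial on $T_\ell G_{\mathfrak p}$ for all $\chi\in\mathcal V(\mathfrak p)$.

**Lemma 3.2.**

1. We have $\operatorname{ht}\mathfrak p\ge\operatorname{rank}\rho(T_\ell G_{\mathfrak p})$.
2. Let $G=A$. For every sufficiently small dense open $U\subset X$, we have $H^j(C_U\otimes^Lk(\mathfrak p))=0$ for $j<\dim X/A_{\mathfrak p}$.
3. Let $G$ be an abelian variety over the algebraic closure of a finite field, and let $W\subset G$ be closed. Then $H^j(C_W\otimes^Lk(\mathfrak p))=0$ for $j>\dim W+\dim G_{\mathfrak p}$.

*Proof.* The prime $\mathfrak p$ contains $[\pi]-1$ for all $\pi\in\rho(T_\ell G_{\mathfrak p})$. The cotangent space of $R$ is $\Pi\otimes\overline{\mathbb Q}_\ell$, so linearly independent $\pi$ give part of a regular system of parameters. This proves part 1.

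For $\chi\in\mathcal V(\mathfrak p)$, the character $\chi\circ\rho$ descends to a character $\bar\chi$ of $T_\ell(G/G_{\mathfrak p})$. We claim that the set of these $\bar\chi$ is not thin. Each condition $\bar\chi|_{T_\ell G'}=\psi$ is Zariski closed in $\chi$. If finitely many of them covered $\mathcal V(\mathfrak p)$, one would hold identically. Taking $\chi=1$ would give $\psi=1$, and the preimage of $G'$ would contradict the maximality of $G_{\mathfrak p}$.

For part 2, take $U$ smooth and so small that $U\to A/A_{\mathfrak p}$ has fibres of dimension at most $d-\dim X/A_{\mathfrak p}$. Apply Proposition 3.1, the claim and (3).

For part 3, the constant sheaf on $W$ lies in perverse degrees $\le\dim W$. Its direct image on $G/G_{\mathfrak p}$ lies in perverse degrees $\le\dim W+\dim G_{\mathfrak p}$ [BBD, 4.2.4]. Apply (W), the claim and (3). ∎

**Proposition 3.3.** Fix $\rho:T_\ell A\to\Pi$. Let $P$ be a perfect complex over $R$ such that, for every prime $\mathfrak p$,
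$$H^i(P\otimes^Lk(\mathfrak p))=0\quad\text{for }i\ge\dim X/A_{\mathfrak p}+\operatorname{ht}\mathfrak p. \tag{4}$$
Then every morphism $P\to C_X$ in the derived category becomes zero in $C_U$ for some dense open $U\subset X$.

*Proof.* For an $R$-module $Q$, put
$$\mathsf H^j(Q)=\varinjlim_U H^j(P^\vee\otimes^LC_U\otimes^LQ),$$
where $U$ runs over the dense open subsets of $X$. These functors are $R$-linear, commute with localization, and have long exact sequences. Also $\mathsf H^j(R)=0$ for $j\ll0$, since no $C_U$ has cohomology in negative degrees. It suffices to show that $\mathsf H^0(R)=0$.

Otherwise let $j\le0$ be minimal with $\mathsf H^j(R)\neq0$. As $R$ is noetherian, this module has an associated prime $\mathfrak p$. Let $\xi_1,\dots,\xi_c$ be a regular system of parameters of $R_{\mathfrak p}$, and put $Q_i=R_{\mathfrak p}/(\xi_1,\dots,\xi_i)$. Consider the exact sequences
$$0\to Q_{i-1}\xrightarrow{\xi_i}Q_{i-1}\to Q_i\to0.$$
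By induction on $i$, we have $\mathsf H^k(Q_i)=0$ for $k<j-i$, and $\mathsf H^{j-i}(Q_i)$ is the submodule of $\mathsf H^j(R)_{\mathfrak p}$ killed by $\xi_1,\dots,\xi_i$. Since $\mathfrak p$ is associated, $\mathsf H^{j-c}(k(\mathfrak p))\ne0$.

On the other hand, $P^\vee\otimes^Lk(\mathfrak p)$ lies in degrees $>-\dim X/A_{\mathfrak p}-c$ by (4). For small $U$, the complex $C_U\otimes^Lk(\mathfrak p)$ lies in degrees $\ge\dim X/A_{\mathfrak p}$ by Lemma 3.2. Hence $\mathsf H^k(k(\mathfrak p))=0$ for $k\le-c$. This contradicts $j\le0$. ∎

## 4. Tropical cells survive at the generic point

Put $V=H^1(A,\mathbb Q_\ell)=\operatorname{Hom}(T_\ell A,\mathbb Q_\ell)$. Let $V_0\subset V_1\subset V$ be the annihilators of $T_\ell E$ and $T_\ell T$. By §2.1, $V_0$ is the pull-back of $H^1(\mathbb R^n/\Lambda,\mathbb Q_\ell)$.

**Lemma 4.1.** Every finitely generated field of definition $F_0\subset K$ of $A$ has a finite extension $F\subset K$ with an element $g\in\operatorname{Gal}(F^{\rm sep}/F)$ such that $N=g-1$, acting on $V$, has kernel $V_1$ and image $V_0$.

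*Proof.* If $n=0$, take $g=1$. Let $n>0$. We reduce to Grothendieck's theory over a discrete valuation ring.

Choose a finitely generated subring of $K^\circ$ with fraction field $F_0$. By Gabber's lemma [De], $A$ extends to a semiabelian scheme $\mathcal G$ over a normal alteration of its spectrum. Embed the function field $F$ of the alteration in $K$ over $F_0$. By properness, $\operatorname{Spec}K^\circ$ maps to the alteration.

Let $\mathcal O$ be the strict henselization of the local ring at the image of the closed point. As $K^\circ$ is strictly henselian, there is a local embedding $\mathcal O\subset K^\circ$. The formal completion of $\mathcal G_{K^\circ}$ has generic fibre $A_1$, by the uniqueness of $A_1$ [G2, 4.1]. In particular the closed fibre of $\mathcal G_{\mathcal O}$ has toric rank $n>0$, so $\mathcal O$ is not a field.

Choose a discrete valuation ring of $\operatorname{Frac}\mathcal O$ dominating the noetherian local domain $\mathcal O$. Let $\mathcal O'\subset F^{\rm sep}$ be a strict henselization of it. Since $\mathcal G[\ell^k]$ is étale and separated, and the three rings are strictly henselian,
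$$\mathcal G(\mathcal O')[\ell^k]=\mathcal G(\mathcal O)[\ell^k]=\mathcal G(K^\circ)[\ell^k]=A_1[\ell^k].$$
These identifications respect the toric parts of the closed fibres. Thus the fixed part and the toric part of $V_\ell A$ over $\mathcal O'$ are $V_\ell E$ and $V_\ell T$.

By [SGA7, IX, §§2–3], the inertia group of $\mathcal O'$ acts through a procyclic quotient. Its invariants are the fixed part, and the toric part is the orthogonal of the fixed part for the Weil pairing of a polarization. Let $g$ lift a topological generator. On $V_\ell A$ we have $\ker(g-1)=V_\ell E$. Since $g$ preserves the pairing, $\operatorname{im}(g-1)=V_\ell T$. Dualizing proves the lemma. ∎

**Lemma 4.2.** Let $D\subset A$ be closed of dimension $<s$. Then the kernel $\mathcal K$ of
$$\textstyle\bigwedge^sV=H^s(A,\mathbb Q_\ell)\to H^s(D,\mathbb Q_\ell)$$
maps onto $\bigwedge^s(V/V_1)$.

*Proof.* Take $F$ and $g$ as in Lemma 4.1, with $D$ also defined over $F$. The restriction of $\bigwedge^sV_0$ to $D$ factors through $H^s(\operatorname{Trop}D,\mathbb Q_\ell)$, which is zero because $\dim\operatorname{Trop}D<s$. So $\bigwedge^sV_0\subset\mathcal K$.

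By (T) and Chevalley's theorem on tensor products, $\bigwedge^sV$ is a semisimple Galois module. Let $\mathcal K'$ be a Galois stable complement of $\mathcal K$. Since $N^2=0$, the logarithm of $g$ on $\bigwedge^sV$ is the derivation induced by $N$, and its $s$-th power is $s!\bigwedge^sN$. Hence $\bigwedge^sN$ preserves $\mathcal K'$. Its image is $\bigwedge^sV_0\subset\mathcal K$, so it kills $\mathcal K'$.

The kernel of $\bigwedge^sN$ is the kernel of $\bigwedge^sV\to\bigwedge^s(V/V_1)$. Thus $\mathcal K'$ maps to zero in $\bigwedge^s(V/V_1)$, and $\mathcal K$ maps onto it. ∎

Let $Z\subset A$ be a closed subvariety. An *open $s$-cell* of $\operatorname{Trop}Z$ is an open subset $\sigma$ of $\operatorname{Trop}Z$ that is the relative interior of an $s$-dimensional polytope. Take a generator of $H^s_c(\sigma,\mathbb Z)\cong\mathbb Z$, extend it by zero to $\operatorname{Trop}Z$, and pull it back. This defines, up to sign,
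$$\beta_\sigma\in H^s(Z,\mathbb Z_\ell).$$
Replacing $\sigma$ by a smaller open $s$-cell does not change this class.

**Proposition 4.3.** Let $Z\subset A$ be an irreducible closed subvariety of dimension $s\ge1$, and let $\sigma$ be an open $s$-cell of $\operatorname{Trop}Z$. Then $\beta_\sigma$ has non-zero image in $H^s(Z^\circ,\mathbb Q_\ell)$ for every dense open $Z^\circ\subset Z$.

*Proof.* Shrink $Z^\circ$ so that it has an étale map $(w_1,\dots,w_s):Z^\circ\to\mathbb A^s$. Put $D=Z\setminus Z^\circ$. Lift $\sigma$ to $\mathbb R^n$, and number the coordinates so that the first $s$ are coordinates on $\sigma$. For $\Omega\subset\sigma$, let $Z_\Omega$ be the part of $Z^{\rm an}$ over $\Omega$, regarded inside $E^{\rm an}$.

Let $m$ be any power of $\ell$, and write $\kappa(x)$ for the Kummer class modulo $m$ of an invertible function $x$. Let $\tau_1,\dots,\tau_n$ be the coordinate basis of $T_\ell T$.

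*Step 1: local torus coordinates.* The sets $\operatorname{Trop}D$ and $\Sigma_{s-1}(Z)$ have dimension $<s$. Choose a closed $s$-dimensional box $\Delta\subset\sigma$ disjoint from both. Then $Z_\Delta$ is a compact strictly analytic domain in $(Z^\circ)^{\rm an}$. By the definition of $\Sigma_{s-1}(Z)$, the map $\bar q$ sends all its points to closed points. The fibres of $\bar q$ over closed points are open, so $\bar q$ is constant on each of the finitely many connected components of $Z_\Delta$.

Let $E^+\subset A_1$ and $B^+\subset B^{\rm an}$ be the subgroups of points reducing to the identity. Local triviality of the Raynaud extension gives a section $\varsigma:B^+\to E^+$. Each fibre of $\bar q$ over a closed point is identified with $B^+\times T^{\rm an}$ by
$$(z,x)\mapsto y\,\varsigma(z)\,x$$
for a suitable $y\in A_1(K)$. Multiplication by $m$ is an automorphism of $E^+$, so $y\varsigma(z)$ has an analytic $m$-th root. Over this fibre, the torsor $[m]:E\to E$ is therefore induced from the Kummer torsor of $T$. The pull-back of $[m]:A\to A$ is in turn induced from that torsor.

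We obtain invertible functions $x_1,\dots,x_n$ on $Z_\Delta$, independent of $m$, with $\mathrm{val}=(-\log|x_i|)_i$ and
$$\eta|_{Z_\Delta}=\sum_i\eta(\tau_i)\,\kappa(x_i)\qquad\text{for all }\eta\in H^1(A,\mathbb Z/m). \tag{5}$$

*Step 2: a finite étale map.* For $i\le s$, replace $x_i$ by $x_i+\epsilon w_i$, with $\epsilon\in K$ so small that $|\epsilon w_i|<|x_i|$ on $Z_\Delta$. This changes neither $|x_i|$ nor $\kappa(x_i)$. The Jacobian of the new $x_1,\dots,x_s$ with respect to the $w_j$ is a monic polynomial in $\epsilon$. So we can choose $\epsilon$ such that it vanishes identically on no component of $Z_\Delta$.

These components are regular, hence irreducible, so the zero locus of the Jacobian has dimension $<s$. Its image under $\mathrm{val}$ is a finite union of polytopes of dimension $<s$ [Be3, Corollary 6.2.2]. Choose a non-empty open box $\Omega\subset\Delta$ avoiding this image.

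Now $Z_\Omega$ is non-empty and open in $(Z^\circ)^{\rm an}$. Let $\mathcal N\subset(\mathbb G_m^s)^{\rm an}$ be the open polyannulus over $\Omega$. The map
$$h=(x_1,\dots,x_s):Z_\Omega\to\mathcal N$$
is étale. It is topologically proper because both spaces are topologically proper over $\Omega$. Hence it is finite étale, of a degree $\deg h\ge1$ independent of $m$.

*Step 3: a non-zero cup product.* By Lemma 4.2 and clearing denominators, there is $\alpha\in H^s(A,\mathbb Z_\ell)$ with $\alpha|_D=0$ whose restriction to $\bigwedge^sT_\ell T$ is $c\,\tau_1^*\wedge\dots\wedge\tau_s^*$, for some integer $c\ne0$. By (5),
$$\alpha|_{Z_\Omega}=c\,\kappa(x_1)\cup\dots\cup\kappa(x_s)\pmod m .$$

Let $\beta_\Omega\in H^s_c(\mathcal N,\mathbb Z/m)$ be the pull-back of the generator of $H^s_c(\Omega,\mathbb Z)$. The class
$$\omega=\beta_\Omega\cup\kappa(x_1)\cup\dots\cup\kappa(x_s)$$
generates $H^{2s}_c(\mathcal N,\mathbb Z/m)$. For $s=1$, this follows from the Leray spectral sequence of $\mathcal N\to\Omega$, since the cohomology of each fibre $|x|=\text{const}$ has basis $1,\kappa(x)$. The general case follows by the Künneth formula.

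As $\dim D<s$, we have $H^{2s}(Z^{\rm an},\mathbb Z/m)=H^{2s}_c((Z^\circ)^{\rm an},\mathbb Z/m)$. In this group, $\beta_\sigma\cup\alpha$ is the extension by zero of $\pm c\,h^*\omega$. Berkovich's trace map [Be1, §7.2] is compatible with open immersions and is multiplied by the degree under finite étale pull-back. For $\mathcal N$ it is an isomorphism onto $\mathbb Z/m$. Therefore
$$\operatorname{Tr}(\beta_\sigma\cup\alpha)\in c\deg(h)\cdot(\mathbb Z/m)^\times. \tag{6}$$

Suppose that $c'\beta_\sigma|_{Z^\circ}=0$ in $H^s(Z^\circ,\mathbb Z_\ell)$ for an integer $c'\ne0$. Since $\alpha|_D=0$, the class $\alpha|_Z$ lifts to $H^s_c(Z^\circ,\mathbb Z_\ell)$. Hence $c'\beta_\sigma\cup\alpha=0$. By (6), every power of $\ell$ divides $cc'\deg h$, which is absurd. ∎

## 5. Proof of (A)

We use induction on $d$. The case $d=0$ is trivial. By (1), $\operatorname{Trop}X$ is a finite union of polytopes of dimension at most $t$. If (A) fails, it has an open $s$-cell $\sigma$ with $s<t$.

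Take $\Pi=\Lambda\otimes\mathbb Z_\ell$, and let $\rho:T_\ell A\to\Pi$ be the quotient map. By §2.1, each finite quotient of the tautological local system $\mathcal L$ is pulled back from $\mathbb R^n/\Lambda$. A lift of $\sigma$ to $\mathbb R^n$ trivializes these local systems compatibly over $\sigma$. Extending the generator of $H^s_c(\sigma,\mathbb Z)$ by zero with these coefficients gives a compatible system of classes, hence a class
$$\tilde\beta\in H^s(X,\mathcal L).$$
Its specialization at the trivial character is $\beta_\sigma$.

View $\tilde\beta$ as a morphism $R[-s]\to C_X$. For every $A'$, the module $\rho(T_\ell A')$ has rank $n(A')$. By Lemma 3.2(1),
$$s<t\le\dim X/A_{\mathfrak p}+n(A_{\mathfrak p})\le\dim X/A_{\mathfrak p}+\operatorname{ht}\mathfrak p$$
for all $\mathfrak p$. Proposition 3.3 applies with $P=R[-s]$. Specializing at the trivial character, we find a dense open $U\subset X$ such that
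$$\beta_\sigma|_U=0\quad\text{in }H^s(U,\mathbb Q_\ell). \tag{7}$$

If $s=0$, then $\sigma=\operatorname{Trop}X$ by connectedness. So $\beta_\sigma=\pm1$, contradicting (7).

Let $s\ge1$. Since $U(K)$ is dense in $X^{\rm an}$, there is $x\in U(K)$ over $\sigma$. As $s<t\le d$, Lemma 2.2 gives an irreducible $Z\subset X$ through $x$ with $\dim Z=t(Z)=s$. By induction, $\operatorname{Trop}Z$ has pure dimension $s$. It meets the open subset $\sigma$ of $\operatorname{Trop}X$, so it contains an open $s$-cell $\sigma'\subset\sigma$.

The restriction of $\beta_\sigma$ to $Z$ is $\pm\beta_{\sigma'}$. By Proposition 4.3, it is non-zero on the dense open subset $Z\cap U$. This contradicts (7). ∎

## 6. Proof of (B)

By (1), it suffices to rule out $e(X)<a$. There is in general no map $A\to B$. We construct a substitute after specializing the special fibre of $A$ to a finite field.

*Step 1: local maps to $\tilde B$.* Take the Mumford model $\mathscr A=\mathscr E/M$ of a sufficiently fine polytopal decomposition having $0$ as a vertex [G2, 4.7–4.8]. Its special fibre $Y$ is proper over $\tilde K$. Let $Y_X\subset Y$ be the special fibre of the closure of $X^{\rm an}$. Let $Y_E\subset Y$ be the closure of the open stratum $\tilde E$.

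The map $\tilde{\mathscr E}\to Y$ is a Zariski locally trivial $M$-covering, and $\tilde{\mathscr E}$ maps to $\tilde B$. We therefore have a finite open cover $Y=\bigcup U_i$ and morphisms
$$q_i:U_i\to\tilde B$$
whose differences $q_i-q_j$ are locally constant. As the decomposition is fine, the closed star of $0$ is disjoint from its non-trivial $\Lambda$-translates. So we may assume that $Y_E\subset U_1$, and that $q_1$ extends the projection $\tilde E\to\tilde B$. The reduction map $X^{\rm an}\to Y_X$ is surjective, so the closure of each $q_i(U_i\cap Y_X)$ has dimension at most $e(X)$.

*Step 2: specialization.* Spread out these data over a finitely generated $\mathbb Z[1/\ell]$-subalgebra $R_0\subset\tilde K$. We can arrange that:

* the model of $Y$ is proper, and that of $\tilde B$ is an abelian scheme;
* the differences $q_i-q_j$ are locally given by finitely many $R_0$-sections;
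* the dimension bound of Step 1 holds in every fibre.

Let $\mathcal O$ be the strict henselization of $R_0$ at a closed point. Since $\tilde K$ is algebraically closed, $R_0\to\tilde K$ extends to $\mathcal O\to\tilde K$. A subscript $0$ will denote the closed fibre over $\mathcal O$. The residue field of $\mathcal O$ is the algebraic closure of a finite field, so all closed points of $\tilde B_0$ are torsion. Hence, for some integer $m\ge1$, the maps $mq_i$ glue to a morphism
$$\varphi:Y_0\to\tilde B_0 .$$
The closed set $W=\varphi(Y_{X,0})$ has dimension at most $e(X)$.

*Step 3: a homomorphism of Tate modules.* Put $\Pi=T_\ell\tilde B_0=T_\ell\tilde B=T_\ell B$. Pull back the tower of isogenies $[\ell^k]$ of $\tilde B_0$ by $\varphi$. Finite étale covers of the closed fibre of a proper scheme over a henselian local ring extend uniquely. So this tower extends to $Y_{\mathcal O}$. Restrict it to $Y$, lift it to the formal scheme $\mathscr A$, and pass to generic fibres. By GAGA we obtain a $\Pi$-torsor over $A$, that is, a homomorphism
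$$\rho:T_\ell A\to\Pi.$$

On the proper scheme $Y_{E,\mathcal O}$, the tower is the pull-back of the isogenies $[\ell^k]$ by $mq_1$, because this holds on the closed fibre. By uniqueness of étale lifting, its restriction to $A_1$ is the pull-back of the isogenies $[\ell^k]$ of $B$ by $mq$. As $A_1$ is connected, it follows that $\rho|_{T_\ell E}=m\,T_\ell(q)$. By §2.1,
$$\operatorname{rank}\rho(T_\ell A')\ge2b(A')\qquad\text{for every }A'\subset A. \tag{8}$$

*Step 4: the contradiction.* Use $\rho$ to define $C_X$, and the identity of $T_\ell\tilde B_0$ to define $C_W$. With coefficients in the finite quotients of the tautological local systems, there are natural maps
$$R\Gamma(W)\to R\Gamma(Y_{X,0})\xleftarrow{\sim}R\Gamma(Y_{X,\mathcal O})\to R\Gamma(Y_X)\to R\Gamma(X^{\rm an}).$$
The isomorphism is proper base change. The last arrow is the specialization map of a formal scheme [Be2, §§3–4]. Passing to the limit and localizing gives a morphism
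$$\Phi:C_W\to C_X.$$
At the trivial character it sends $1\in H^0(W)$ to $1\in H^0(X)$. So $\Phi$ remains non-zero on every dense open subset of $X$.

Let $\mathfrak p$ be a prime of $R$. Let $A_{\mathfrak p}\subset A$ and $B_{\mathfrak p}\subset\tilde B_0$ be the associated abelian subvarieties. Lemma 3.2(1) and (8) give both $\operatorname{ht}\mathfrak p\ge2b(A_{\mathfrak p})$ and $\operatorname{ht}\mathfrak p\ge2\dim B_{\mathfrak p}$. Averaging,
$$\operatorname{ht}\mathfrak p\ge b(A_{\mathfrak p})+\dim B_{\mathfrak p}.$$
If $e(X)<a$, then
$$\dim W+\dim B_{\mathfrak p}<\dim X/A_{\mathfrak p}+b(A_{\mathfrak p})+\dim B_{\mathfrak p}\le\dim X/A_{\mathfrak p}+\operatorname{ht}\mathfrak p .$$
By Lemma 3.2(3), the complex $P=C_W$ satisfies (4). Proposition 3.3 then says that $\Phi$ vanishes on some dense open subset, a contradiction. ∎

## 7. Proof of (C)

By definition, the sets $\Sigma_r$ increase with $r$, and $\Sigma_r\ne\emptyset$ exactly when $r\ge d-e(X)$. By (B), this means $r\ge d-a$. In view of Lemma 2.1 and (1), it remains to prove that
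$$\Sigma_r=\Sigma_r^{\rm top}\qquad\text{for }0\le r\le t. \tag{9}$$
We apply (A) to complete intersections cut out by theta functions.

**Lemma 7.1.** Let $y\in E(K)$ with $p(y)\in X$, and let $0\le k<d$. Let $W\subset\tilde B$ be closed, with $\dim W<k$ and $\bar q(y)\notin W$. Then there are a subvariety $Z\subset X$ of dimension $d-k$ through $p(y)$, as in Lemma 2.2, and a neighbourhood $\Omega$ of $\mathrm{val}(y)$, such that
$$\bar q(z)\notin W\quad\text{for all }z\in p^{-1}(Z^{\rm an})\cap\mathrm{val}^{-1}(\Omega).$$

*Proof.* If $k=0$, then $W$ is empty and we take $Z=X$. Let $k\ge1$. After translating, $y$ is the identity.

For an ample bundle $L$ on $A$, we have $p^*L=q^*H$, where $H$ is the generic fibre of an ample bundle $\mathscr H$ on the abelian scheme extending $B$ [G2, 4.3]. Give $p^*L$ the metric induced by $\mathscr H$. If $\gamma\in M$ and $\lambda=\mathrm{val}(\gamma)$, the linearization $\iota_\gamma:(p^*L)_z\to(p^*L)_{\gamma z}$ multiplies norms by $\exp\zeta_\lambda(\mathrm{val}\,z)$. Here
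$$\zeta_\lambda(u)=\zeta_\lambda(0)+\langle u,\lambda\rangle$$
is a cocycle, and $\langle\ ,\ \rangle$ is positive definite.

Replace $L$ by a large even power of $L\otimes[-1]^*L$, and do the same with $\mathscr H$ and the linearization. Then $L$ is the square of a very ample bundle, $\tilde{\mathscr H}$ is very ample, and all sections of $\tilde{\mathscr H}$ lift to $\mathscr H$. The cocycle relation now gives
$$\zeta_\lambda(u)=\tfrac12\langle\lambda,\lambda\rangle+\langle u,\lambda\rangle .$$
Choose a compact neighbourhood $\Omega$ of $0$ on which all $\zeta_\lambda$ with $\lambda\neq0$ exceed a fixed positive constant.

For a global section $h$ of $\mathscr H$, the series
$$\theta_h(z)=\sum_{\gamma\in M}\iota_\gamma^{-1}\big((q^*h)(\gamma z)\big)$$
converges uniformly on compact sets, since its terms have norm at most $\exp(-\zeta_\lambda(\mathrm{val}\,z))$. It is $M$-invariant, so by GAGA it defines a section of $L$. Over $\Omega$ we have $\|\theta_h-q^*h\|<1$.

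Choose $h_1,\dots,h_k$ whose reductions vanish at $0\in\tilde B$ and have no common zero on $W$. This is possible because $0\notin W$ and $\dim W<k$. Choose $h_0$ whose reduction does not vanish at $0$. Put
$$\theta_i=\theta_{h_i}-\epsilon_i\theta_{h_0},\qquad\epsilon_i=\theta_{h_i}(y)/\theta_{h_0}(y).$$
Then $|\epsilon_i|<1$, the section $\theta_i$ vanishes at $p(y)$, and
$$\|\theta_i-q^*h_i\|<1\quad\text{on }\mathrm{val}^{-1}(\Omega). \tag{10}$$

Since $\mathrm{val}^{-1}(\Omega)$ is compact, (10) defines a non-empty open subset of $H^0(A,L\otimes\mathcal I_{p(y)})^k$ for the valuation topology. Such a set is Zariski dense. We may therefore perturb the $\theta_i$, keeping (10), so that Lemma 2.2 applies. At a common zero $z$ over $\Omega$, (10) shows that the reductions of $h_1,\dots,h_k$ all vanish at $\bar q(z)$. Hence $\bar q(z)\notin W$. ∎

We now prove (9). It is clear for $r=0$. Let $1\le r\le t$, and put $k=d-r$. The $\Gamma$-rational points are dense in $\Sigma_r$, and $\Sigma_r^{\rm top}$ is closed. So it suffices to treat a point $\bar u\in\Sigma_r$ with a lift $u\in\Gamma^n$. Fix a bounded neighbourhood $\Omega_0$ of $u$.

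Suppose $z\in p^{-1}(X^{\rm an})$ lies over $\Omega_0$ and $\overline{\rm val}(p(z))\notin\Sigma_r$. Write $p(z)=f(x')$ as in §2.2, with $\mathrm{red}(x')\in S$. By (2), $e_S<k$. By fact 3 of §2.2 and the boundedness of $\Omega_0$, the point $\bar q(z)$ lies in one of finitely many translates of $\phi_S(\overline S)$. Let $W$ be the union of these translates over all $S$ with $e_S<k$. Then $\dim W<k$, and
$$z\in p^{-1}(X^{\rm an}),\quad \mathrm{val}(z)\in\Omega_0,\quad \bar q(z)\notin W\quad\Longrightarrow\quad\overline{\rm val}(p(z))\in\Sigma_r. \tag{11}$$

The set
$$\{z\in p^{-1}(X^{\rm an}):\mathrm{val}(z)=u,\ \bar q(z)\notin W\}$$
is a strictly analytic domain. It is non-empty because $\bar u\in\Sigma_r$ and $\dim W<d-r$. Hence it contains a $K$-point $y$.

Apply Lemma 7.1 to $y$ and $W$. We get an irreducible $Z$ with $\dim Z=t(Z)=r$ and $\bar u\in\operatorname{Trop}Z$. By (11), a neighbourhood of $\bar u$ in $\operatorname{Trop}Z$ lies in $\Sigma_r$. By (A), $\operatorname{Trop}Z$ has pure dimension $r$. Therefore $\bar u\in\Sigma_r^{\rm top}$. This proves (9) and completes the proof of the Main Theorem. ∎

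## References

* [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
* [Be1] V. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS 78 (1993).
* [Be2] V. Berkovich, *Vanishing cycles for formal schemes*, Invent. Math. 115 (1994).
* [Be3] V. Berkovich, *Smooth p-adic analytic spaces are locally contractible II*, in: Geometric Aspects of Dwork Theory, de Gruyter, 2004.
* [BSS] B. Bhatt, C. Schnell, P. Scholze, *Vanishing theorems for perverse sheaves on abelian varieties, revisited*, arXiv:1702.06395.
* [De] P. Deligne, *Le lemme de Gabber*, Astérisque 127 (1985).
* [DM] O. Debarre, B. Moonen, *Bézout's theorem for abelian varieties*, arXiv:2509.14940.
* [DRY] J. Draisma, J. Rau, C. H. Yuen, *The dimension of an amoeba*, Bull. London Math. Soc. 52 (2020).
* [EK] H. Esnault, M. Kerz, *Étale cohomology of rank one ℓ-adic local systems in positive characteristic*, arXiv:1908.08291.
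* [FW] G. Faltings, G. Wüstholz et al., *Rational Points*, Vieweg, 1984.
* [G1] W. Gubler, *Tropical varieties for non-archimedean analytic spaces*, Invent. Math. 169 (2007).
* [G2] W. Gubler, *Non-archimedean canonical measures on abelian varieties*, Compos. Math. 146 (2010), arXiv:0801.4503.
* [GL] O. Gabber, F. Loeser, *Faisceaux pervers ℓ-adiques sur un tore*, Duke Math. J. 83 (1996).
* [GS] W. Gubler, S. Stadlöder, *Monge–Ampère measures for toric metrics on abelian varieties*, arXiv:2204.12179.
* [J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.
* [KW] T. Krämer, R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, arXiv:1111.4947.
* [LLY] A. Lin, F. Lu, J. W. Yap, *Uniform height gaps in arbitrary characteristics*, arXiv:2610.11905.
* [SGA7] A. Grothendieck, *Modèles de Néron et monodromie*, Exposé IX of SGA 7 I, Lecture Notes in Math. 288.
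* [W] R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties over finite fields*, Math. Ann. 365 (2016), arXiv:1407.0844.
* [Y] K. Yamaki, *Geometric Bogomolov conjecture for abelian varieties and some results for those with some degeneration* (with an appendix by W. Gubler), arXiv:1007.1081.
* [Z] Yu. Zarhin, *Abelian varieties over fields of finite characteristic*, Cent. Eur. J. Math. 12 (2014).
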